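\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\LND}{\operatorname{LND}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\p}{{\partial}}
\newcommand{\tdelta}{{\tilde\delta}}

\title[Uniqueness of $\C^*$-actions: a short proof]
{A short proof of the uniqueness of $\C^*$-actions on affine surfaces}
\author{Claude}
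\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification}:
14R20, 14J50, 13N15.\\
\mbox{\hspace{11pt}}{\it Key words}: $\C^*$-action, semisimple
derivation, locally nilpotent derivation, Makar-Limanov invariant}


\begin{document}

\begin{abstract}
By a theorem of Flenner and Zaidenberg, a normal affine surface with
a nontrivial Makar-Limanov invariant, other than $\C^*\times\C^*$ and
$\A^1_\C\times\C^*$, carries at most one effective $\C^*$-action up
to conjugation and inversion. We give a short proof of this theorem
in its full form, which concerns arbitrary semisimple derivations.
The conjugating automorphism is given by a formula, and the only
classification needed is the textbook list of affine toric surfaces.
The argument shortens a method of Perepechko and Regeta.
\end{abstract}

\maketitle

\section{Introduction}

The study of $\C^*$-actions on affine surfaces up to conjugation goes
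back to Gutwirth \cite{Gut}, who linearized such actions on the
plane. Bertin \cite[Corollary 2.3]{Be} obtained a uniqueness theorem
for smooth surfaces whose minimal boundary divisor has a non-linear
dual graph. Flenner and Zaidenberg \cite[Theorem 3.3]{FZ1} extended
it to normal affine surfaces $V=\Spec(A)$, with a hypothesis on the
Makar-Limanov invariant
$$
\ML(A)=\bigcap_{\p\in\LND(A)}\ker\p
$$
in place of the one on the boundary. Here $\LND(A)$ is the set of
locally nilpotent derivations of $A$. They showed that if
$\ML(A)\ne\C$ and $V$ is neither $\C^*\times\C^*$ nor
$\A^1_\C\times\C^*$, then the generator of a nontrivial $\C^*$-action
gives all semisimple derivations of $A$ by scaling and by conjugation
with automorphisms $\exp(\p)$, $\p\in\LND(A)$. For the case
$\ML(A)=\C$, where uniqueness can fail, see \cite{FKZ}.

The proof in \cite{FZ1} removes the homogeneous components of a
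semisimple derivation by successive conjugations. It requires that
the degrees of the homogeneous locally nilpotent derivations be
nonzero and of one sign. This is taken from the classification of
$\C^*$-surfaces with a $\C_+$-action in \cite{FZ2}, which rests on
the Dolgachev-Pinkham-Demazure presentation.

The method was carried over to any dimension by Arzhantsev and
Gaifullin \cite[Theorem 2.1]{AG} when $\LND(A)=0$, and by Perepechko
and Regeta \cite[Section 4]{PR} when the elements of $\LND(A)$
commute; see also Chunaev and Evdokimova \cite[Section 3]{CE}, and
\cite{Pe} for the neutral component of $\Aut(V)$. This gives a second
route to the theorem, which avoids \cite{FZ2}. Using the Jordan
decomposition of derivations and an induction on the number of
homogeneous components, one places a given semisimple derivation in
the Lie algebra of an algebraic group $\T\ltimes U\subseteq\Aut(V)$.
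One then passes from Lie algebras to groups and invokes the conjugacy
of maximal tori in $\T\ltimes U$.

In this note we prove the theorem of Flenner and Zaidenberg (Theorem
\ref{main} below) by a single explicit conjugation. Proposition
\ref{key} shows that, if the elements of $\LND(A)$ commute, then this
conjugation makes two given semisimple derivations commute. On the
surfaces in question they are then proportional. The proof uses
neither the classification in \cite{FZ2}, nor an induction on the
components, nor the existence of Jordan decompositions, nor the group
$\T\ltimes U$ and the conjugacy of its maximal tori.

Our four lemmas are known, and we include their short proofs. The
splitting $\eta=[\tdelta,\p]+\rho$ in the proof of Proposition
\ref{key} is also known: it comes from \cite[Lemma 4.2]{PR}, an
adaptation of \cite[Lemma 3.6]{FZ1}, where it serves to keep a
derivation locally finite at each step of the induction. Our
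contribution is to apply it just once, to the sum of all locally
nilpotent components of nonzero degree, and to observe that the
automorphism $\exp(\p)$ so obtained is already the required one.

\section{Preliminaries}

Throughout, $A$ is a finitely generated commutative $\C$-algebra, and
derivations are $\C$-linear. A derivation $D$ of $A$ is {\em
semisimple} if its eigenvectors span $A$, {\em locally nilpotent} if
each $a\in A$ is killed by a power of $D$, and {\em locally finite}
if for each $a\in A$ the elements $D^k(a)$, $k\ge0$, span a space of
finite dimension. A locally nilpotent derivation $\p$ is locally
finite, and the automorphisms $\exp(s\p)$, $s\in\C$, form a
$\C_+$-action. By the binomial formula, a linear combination of
commuting locally nilpotent derivations is locally nilpotent.

The eigenspaces of a semisimple derivation $\delta$ form a grading
$A=\bigoplus_{\beta\in\C}A_\beta$. Given any derivation $D$ and
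$a\in A_\beta$, let $D_\alpha(a)$ be the component of $D(a)$ in
$A_{\alpha+\beta}$. This defines derivations $D_\alpha$ with
$$
D=\sum_{\alpha\in\C}D_\alpha\qquad\mbox{and}\qquad
[\delta,D_\alpha]=\alpha D_\alpha\,.
$$
The sum is finite, since $A$ is generated by finitely many
homogeneous elements.

\begin{defi}\label{nu}
We call $D_\alpha$ the {\em $\delta$-component} of $D$ of degree
$\alpha$. We write $\nu_\delta(D)$ for the sum of those
$\delta$-components of $D$ which are locally nilpotent and of nonzero
degree.
\end{defi}

The next lemma is a form of the usual leading term argument (cf.\
\cite{Re}, \cite[Lemma 3.1]{FZ1} and \cite[Lemma 4.1]{PR}).

\begin{lem}\label{lead}
Let $\delta$ and $D$ be derivations of $A$, with $\delta$ semisimple.
If $D-\nu_\delta(D)$ is locally finite, then it commutes with
$\delta$.
\end{lem}

\begin{proof}
Put $E=D-\nu_\delta(D)$ and suppose that $E\ne E_0$. Order the
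additive group $\C=\R^2$ lexicographically. Reversing the order if
necessary, we may assume that the largest $\alpha$ with
$E_\alpha\ne0$ is nonzero. For $a\in A_\beta$, the maximality of
$\alpha$ shows that $E_\alpha^k(a)$ is the component of $E^k(a)$ of
degree $\beta+k\alpha$. The elements $E^k(a)$ span a space of finite
dimension, so only finitely many degrees occur in them. Hence
$E_\alpha^k(a)=0$ for $k\gg0$, and $E_\alpha$ is locally nilpotent.
But all such components of nonzero degree were removed in forming $E$,
a contradiction.
\end{proof}

We also need a standard identity (cf.\ \cite[Lemma 2.4]{FZ1}).

\begin{lem}\label{exp}
Let $D$ be a derivation of $A$. If $\p\in\LND(A)$ commutes with
$[D,\p]$, then
$$
\exp(\p)\,D\exp(-\p)=D-[D,\p]\,.
$$
\end{lem}

\begin{proof}
The assumption gives $\p^kD=D\p^k-k[D,\p]\p^{k-1}$ for $k\ge1$.
Dividing by $k!$ and summing, we get
$\exp(\p)D=(D-[D,\p])\exp(\p)$.
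\end{proof}

\section{Main theorem}

\begin{sit}
A $\C^*$-action on $\Spec(A)$ amounts to a $\Z$-grading of $A$, or
equivalently to a semisimple derivation $\delta$ with integer
eigenvalues, its {\em generator}. The action is effective if and only
if these eigenvalues generate the group $\Z$. Composing the action
with the inversion $\lambda\mapsto\lambda^{-1}$ replaces $\delta$ by
$-\delta$.
\end{sit}

\begin{thm}[Flenner--Zaidenberg]\label{main}
Let $V=\Spec(A)$ be a normal affine surface with $\ML(A)\ne\C$,
isomorphic neither to $\C^*\times\C^*$ nor to $\A^1_\C\times\C^*$.
Let $\delta$ be a nonzero semisimple derivation of $A$, for instance
the generator of a nontrivial $\C^*$-action. Then for each semisimple
derivation $\tdelta$ of $A$ there are $c\in\C$ and $\p\in\LND(A)$
such that
$$
\tdelta=c\cdot\exp(-\p)\,\delta\exp(\p)\,.
$$
In particular, up to inversion, any two effective $\C^*$-actions on
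$V$ are conjugate by an element of a $\C_+$-action, and are equal if
$\ML(A)=A$.
\end{thm}

The main step is the following proposition, which holds in any
dimension and without normality.

\begin{prop}\label{key}
Assume that the elements of $\LND(A)$ commute pairwise. Then for any
two semisimple derivations $\delta$ and $\tdelta$ of $A$ there is
$\p\in\LND(A)$ such that $\delta':=\exp(\p)\,\tdelta\exp(-\p)$
commutes with $\delta$.
\end{prop}

\begin{proof}
Put $\eta=\nu_\delta(\tdelta)$. Let $\eta_\alpha$ run over the
locally nilpotent $\tdelta$-components of $\eta$ of degree
$\alpha\ne0$, so that $\nu_\tdelta(\eta)=\sum\eta_\alpha$, and set
$$
\p=\sum\frac{\eta_\alpha}{\alpha}\,,\qquad
\rho=\eta-\nu_\tdelta(\eta)\,.
$$
Then $[\tdelta,\p]=\nu_\tdelta(\eta)=\eta-\rho$. By our assumption
$\LND(A)$ is a vector space, so it contains $\eta$, $\p$, $\rho$ and
$[\tdelta,\p]$.

By Lemma \ref{lead}, applied to $\tdelta$ and $\eta$, the derivation
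$\rho$ commutes with $\tdelta$. It also commutes with $\p$, and hence
with the semisimple derivation $\delta'$. Lemma \ref{exp} gives
$\delta'=\tdelta-\eta+\rho$, that is,
$$
E:=\tdelta-\nu_\delta(\tdelta)=\delta'-\rho\,.
$$
Thus $E$ preserves each eigenspace $\ker(\delta'-\gamma)$, and on
this space $E-\gamma=-\rho$ is locally nilpotent. As $A$ is the
direct sum of these spaces, $E$ is locally finite and they are its
generalized eigenspaces. By Lemma \ref{lead}, now applied to $\delta$
and $\tdelta$, the derivation $\delta$ commutes with $E$. So $\delta$
preserves the generalized eigenspaces of $E$, which means that it
commutes with $\delta'$.
\end{proof}

The next lemma shows that the proposition applies to our surfaces
(cf.\ \cite[Principles 11 and 12]{Fr}).

\begin{lem}\label{comm}
If $A$ is a domain of dimension $2$ and $\ML(A)\ne\C$, then any two
elements $\p,\p'$ of $\LND(A)$ commute.
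\end{lem}

\begin{proof}
We may assume that $\p\ne0$. Extend $\p$ and $\p'$ to $\Frac(A)$, and
put $K=\Frac(\ker\p|_A)$. On the localization $R=K\cdot A$ the
derivation $\p$ is locally nilpotent with kernel $K$. Choose $r\in A$
with $\p r\ne0=\p^2r$ and put $t=r/\p r\in R$. Then $\p t=1$, so $t$
is transcendental over $K$. If $a\in R$ and $\p a\in K[t]$, then $a$
differs from a primitive of this polynomial by an element of $K$,
whence $a\in K[t]$. By local nilpotence it follows that $R=K[t]$,
with $\p=d/dt$.

In particular $K$ has transcendence degree $1$, so it is algebraic
over $\C(x)$, where $x\in\ML(A)\setminus\C$. Since $\p'x=0$, the
derivation $\p'$ vanishes on $K$. Hence it is a locally nilpotent
derivation of $K[t]$ of the form $p(t)\,d/dt$. If $\deg p\ge1$, then
$\p'$ does not lower the degree of any nonconstant polynomial, and no
power of $\p'$ kills $t$. Therefore $p\in K$ and $[\p,\p']=0$.
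\end{proof}

\begin{sit}\label{list}
We use the classical list of affine toric surfaces, see \cite[Theorem
1.3.5 and \S10.1]{CLS} or \cite[\S\S2.1--2.2]{Fu}. A normal affine
surface on which a $2$-torus acts with a free open orbit is
isomorphic to $\C^*\times\C^*$, to $\A^1_\C\times\C^*$, or to
$\Spec(\C[X,Y]^{\Z_d})$. In the last case the group $\Z_d$ of $d$th
roots of unity acts by $\zeta.(X,Y)=(\zeta X,\zeta^eY)$, where $d$
and $e$ are coprime positive integers.
\end{sit}

This list accounts for the two exceptions in the theorem, as in
\cite{FZ1}.

\begin{lem}\label{toric}
For $V=\Spec(A)$ as in Theorem \ref{main}, any two commuting
semisimple derivations of $A$ are linearly dependent.
\end{lem}

\begin{proof}
Their common eigenspaces form a grading of $A$ by $\C^2$. Choose
finitely many nonzero homogeneous generators of $A$, and let
$M\cong\Z^n$ be the subgroup of $\C^2$ generated by their degrees.
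Suppose that the two derivations are independent. Then $M$ spans
$\C^2$, so $n\ge2$. The $n$-dimensional torus $\Hom(M,\C^*)$ acts on
$V$, and a point at which none of the generators vanishes has trivial
stabilizer. Hence $n=2$, and the orbit of such a point is free and
open. By \ref{list} we may assume that $A=\C[X,Y]^{\Z_d}$.

Choose $e'\ge1$ with $ee'\equiv1\pmod d$. The locally nilpotent
derivations
$$
\p_1=X^e\frac{\p}{\p Y}\qquad\mbox{and}\qquad
\p_2=Y^{e'}\frac{\p}{\p X}
$$
commute with $\Z_d$ and so restrict to $A$ (cf.\ \cite[Example
2.8]{FZ2}). For the element $X^d\in A$ we have $\p_2\p_1(X^d)=0$,
whereas $\p_1\p_2(X^d)=de'X^{d+e-1}Y^{e'-1}\ne0$. This contradicts
Lemma \ref{comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{comm} and Proposition \ref{key} there is $\p\in\LND(A)$
such that the semisimple derivation $\exp(\p)\,\tdelta\exp(-\p)$
commutes with $\delta$. By Lemma \ref{toric} it equals $c\delta$ for
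some $c\in\C$. This is the first assertion.

If $\delta$ and $\tdelta$ generate effective $\C^*$-actions, then a
comparison of the groups generated by their eigenvalues gives
$c\Z=\Z$, so $c=\pm1$. Thus $\exp(\p)$ conjugates one action into the
other or into its inverse. Finally, if $\ML(A)=A$ then $\p=0$.
\end{proof}

\begin{rem}
Proposition \ref{key} also recovers, over $\C$, the conjugacy of the
maximal tori in $\Aut(A)$ whenever the elements of $\LND(A)$ commute
(cf.\ \cite{PR, CE}). Indeed, an embedding of the character group of
a torus into $\C$ turns its weight spaces into the eigenspaces of a
semisimple derivation. So for two tori $\T,\tilde\T\subseteq\Aut(A)$
there is $\p\in\LND(A)$ such that $\T$ and
$\exp(\p)\tilde\T\exp(-\p)$ commute. These two tori then generate a
torus, and so they are equal if both are maximal.
\end{rem}

\end{document}
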